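# Constraints on oscillating early dark energy in $F(R)$ gravity from parametric resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

Local tests of gravity exclude early dark energy (EDE) in $F(R)$ gravity if the scalaron follows the minimum of its effective potential. That argument does not restrict the energy of oscillations about the minimum. We extend the constraint to such oscillations, for arbitrary convex $F$ and either sign of $R$, by studying their perturbations at leading order in the ratio of the period to the Hubble time. Only three smooth potentials and their hard-wall versions are free of parametric resonance, and none of them lets the scalaron density peak relative to radiation. Every such peak therefore produces at least $c/\epsilon$ e-folds of growth, where $\epsilon\ll1$ is the range of $F_R$ and $c>0$ is independent of $F$. We do not compute $c$ in general. When $F(R)-R$ is even in $R$, we bound the growth rate explicitly, and it exceeds $10^9H$ for a 10% injection with $|F_R-1|\le10^{-15}$. Large excursions, which bounce off the chameleon wall, are also resonant.

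## I. Introduction

The Hubble tension can be eased by a component that supplies about 10% of the energy density near matter-radiation equality (MRE) and then dilutes at least as fast as radiation [1,2]. It is natural to ask whether this early dark energy (EDE) could be the scalaron of $F(R)$ gravity.

Chen, Katsuragawa, Nojiri, and Qiu [3] showed that it cannot be if the scalaron stays at the minimum of its effective potential. Equivalence-principle tests [4] then make its energy negligible at MRE. The chameleon no-go theorems of Ref. [5] also assume such tracking. Reference [3] left open the kinetic energy of the scalaron and its perturbations. The first omission matters, because a heavy field can store a large energy in oscillations too small to violate any bound on $F_R$.

Oscillating fields can be unstable. Johnson and Kamionkowski [6] related the long-wavelength instability to a negative squared sound speed. They treated nearly harmonic potentials analytically and left general ones open. Resonance at finite wavelength is known for particular potentials, both in preheating [7,8] and in EDE [2]. Nonlinear scalaron oscillations were studied in Ref. [9], and particle production by a rebounding chameleon in Ref. [10]. Gaps of Hill's equation signal the instability of Klein-Gordon waves [11], but sinh-Gordon oscillations are stable [12]. Anharmonicity alone thus does not imply resonance, and one could hope to design a stable EDE model with the free function $F$.

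We show that this cannot be done in the regime of rapid oscillations. Our method adapts the classical theory of finite-gap Hill equations [13–15] to limits of convex potentials, so that the conclusions hold uniformly in $F$, including for arbitrarily thin chameleon walls. We find that the equation-of-state parameter of a resonance-free scalaron can never increase with time, whereas an EDE peak requires it to increase. The smooth exceptional potentials belong to the list that Zhiber and Shabat [16] obtained from a different requirement, the existence of higher symmetries.

Section II fixes the notation, and Sec. III sets up oscillating EDE and its perturbations. Section IV classifies the resonance-free models. Section V derives the constraints, and Sec. VI discusses their scope.

## II. Scalaron evolution in $F(R)$ gravity

We consider the action
$$S_{\rm tot}=\frac{M_{\rm Pl}^2}{2}\int d^4x\sqrt{-g}\,F(R)+S_{\rm Matter}.$$
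We assume that $F$ is $C^2$, with $F_R>0$ and $F_{RR}>0$ at all curvatures visited. These may be negative. Define
$$u=\sqrt{3/2}\,M_{\rm Pl}(F_R-1),\qquad U(u)=\tfrac12M_{\rm Pl}^2(RF_R-F).$$
Then $U'=M_{\rm Pl}R/\sqrt6$ and $U''=1/(3F_{RR})$, so $U$ is convex. The trace of the field equation reads
$$\Box u=F_RU'-\frac{\rho_{\rm m}+4U}{\sqrt6M_{\rm Pl}}.$$
For $|F_R-1|\ll1$ and negligible late dark energy, the homogeneous field obeys
$$\ddot u+3H\dot u+V'(u)=0,\qquad V=U-gu+{\rm const},\qquad g=\frac{\rho_{\rm m}}{\sqrt6M_{\rm Pl}}.\tag{1}$$
We choose the constant so that $\min V=0$, and we call such a convex function a *well*.

As in Refs. [3,4], we take local tests to require
$$|F_R-1|\lesssim10^{-15}\quad\text{for}\quad\rho_{\rm gal}\le M_{\rm Pl}^2R\le\rho_{\rm atm},\tag{2}$$
where $\rho_{\rm gal}\simeq10^{-24}\,{\rm g\,cm^{-3}}$ and $\rho_{\rm atm}\simeq10^{-3}\,{\rm g\,cm^{-3}}$. The energy at the minimum is then negligible at MRE [3]. Any EDE must therefore reside in
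$$E=\tfrac12\dot u^2+V(u),\qquad\Omega\equiv\frac{E}{3M_{\rm Pl}^2H^2}.$$

## III. Oscillating early dark energy

### A. Oscillation-driven EDE

Consider an orbit of $\ddot u+V'=0$ with energy $E$. Let $\epsilon$ be the range of $F_R$ on it, $D=\sqrt{3/2}\,M_{\rm Pl}\epsilon$ the range of $u$, and $2L$ the period. We write
$$\psi=\dot u,\qquad q(t)=V''(u(t))\ge0,\qquad J(E)=\oint\psi\,du,$$
so that $J'=2L$. Since $\ddot\psi=-q\psi$, the velocity is positive and concave between the turning points $t=0$ and $t=L$. This and the convexity of $V$ give
$$1\le\frac{L\sqrt{2E}}{D}\le2,\qquad\frac43\le\frac{J}{D\sqrt{2E}}\le2.\tag{3}$$

For rapid oscillations, $a^3J$ is conserved. In a fixed well, the averaged equation of state and sound speed satisfy [6,17]
$$1+w=\frac{\langle\psi^2\rangle}{E}=\frac{J}{EJ'},\qquad c_s^2=\frac{d(wE)}{dE}=-\frac{JJ''}{J'^2},\qquad\frac{dw}{d\ln a}=3(1+w)(w-c_s^2).\tag{4}$$
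Concavity of $\psi$ gives $-1/3\le w\le1$. The ratio $E/\rho_{\rm r}$ to the radiation density peaks when $w$ rises through $1/3$, as happens in a well that is quadratic far from its minimum and flatter than quartic near it.

### B. Validity of averaging and the perturbation equation

The expansion and the matter force are measured by
$$HL\le\frac{\epsilon}{\sqrt\Omega},\qquad\beta\equiv\frac{gD}{E}=\frac{\epsilon\rho_{\rm m}}{2E},\tag{5}$$
where the inequality follows from Eq. (3). If the whole orbit satisfies $|F_R-1|\le10^{-15}$ and $\Omega=0.1$, both are below $10^{-14}$. We take $\beta\ll1$, so that the well is fixed, until Sec. V C.

At leading order in $HL$, a perturbation $y=\delta u$ of physical wavenumber $k\gg H$ obeys Hill's equation [6,8]
$$\ddot y+[\lambda+q(t)]y=0,\qquad\lambda=k^2.\tag{6}$$
For $k\sim1/L$, friction is of relative order $HL$, and the forces from metric and matter perturbations are of relative order $(HL)^2$.

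Let $\gamma(k)\ge0$ be the Floquet growth rate. The number of e-folds of growth, including the redshift of each mode through the bands, is
$$N(k)=\int\gamma(k/a,t)\,dt,\qquad N_{\max}=\sup_kN(k).$$
These are the standard leading-order approximations. Statements (i)–(vi) below are exact results for the reduced system.

### C. Properties of the Hill equation

We need a form of Eq. (6) that stays regular when $q$ is very large. At $\lambda=0$, the solutions
$$\psi,\qquad\chi(t)=\psi(t)\int_{L/2}^t\psi^{-2}dt'$$
have unit Wronskian. Bounding $\psi$ below by its chord gives $|\chi|\le L/[2\psi(L/2)]$. With $y=A\psi+B\chi$ and $\dot y=A\dot\psi+B\dot\chi$, Eq. (6) becomes
$$\dot A=\lambda\chi y,\qquad\dot B=-\lambda\psi y.\tag{7}$$
Let $P(\lambda)$ be the propagator of $(A,B)$ over $[0,L]$. It satisfies $P(0)=1$ and $P_{21}=-\lambda J/2+O(\lambda^2)$.

At $\lambda=0$, the solutions even about $t=0$ and $t=L$ have the forms $\chi+h_0\psi$ and $\chi-h_1\psi$. At both ends, $q\ge0$ gives $\dot\chi\le1/\psi(L/2)$ and $|\dot\psi|\ge2\psi(L/2)/L$. Hence
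$$h_0,h_1\ge-\frac{L}{2\psi(L/2)^2}.\tag{8}$$
The matrix
$$Z=\begin{pmatrix}1&h_1\\0&1\end{pmatrix}P\begin{pmatrix}1&h_0\\0&1\end{pmatrix}$$
maps the odd and even amplitudes at $t=0$ to those at $t=L$. Because $q$ is even about both points, the full-period transfer matrix $T$ has
$$T_{11}=T_{22}=1+2Z_{12}Z_{21},\qquad T_{12}=2Z_{12}Z_{22},\qquad T_{21}=2Z_{11}Z_{21}.$$
With $\Delta={\rm tr}\,T$, the growth rate is given by $\cosh(2\gamma L)=\max(1,|\Delta|/2)$.

Let $y_1,y_2$ be the solutions with initial odd and even amplitudes $(1,0)$ and $(0,1)$. The function
$$S(t,\lambda)=y_1(t)y_2(t+2L)-y_2(t)y_1(t+2L)=T_{12}y_1^2-T_{21}y_2^2\tag{9}$$
is a product of two, possibly complex, solutions. It therefore satisfies
$$2S\ddot S-\dot S^2+4(\lambda+q)S^2=-4T_{12}T_{21}=4-\Delta^2.\tag{10}$$
At $\lambda=0$ we have $y_2=\partial_Eu$, which gives
$$T_{12}(0)=-J'',\qquad T_{21}=-J\lambda+O(\lambda^2).\tag{11}$$

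We use the following standard facts [14,15]:

- $S(t,\cdot)$ and $\Delta$ are entire of order $1/2$, with real simple zeros.
- The $j$th zero $\mu_j(t)$ of $S$ lies in the $j$th gap, a closed interval or point on which $(-1)^j\Delta\ge2$. The function $\Delta$ has one zero in each band.
- A periodic or antiperiodic solution with $j$ zeros per period lies at an edge of gap $j$.

In particular, $\lambda=0$ is an edge of gap 2.

The $j$th Dirichlet eigenvalue $d_j$ on $[0,L]$ is an edge of gap $2j$, and
$$(j-1)^2\pi^2/L^2\le d_j\le j^2\pi^2/L^2.\tag{12}$$
The upper bound follows from $q\ge0$, and $d_1=0$. For $j\ge2$, let $y$ be the eigenfunction. Then $z=\psi\,d(y/\psi)/dt$ solves
$$\ddot z+(d_j-q-2\dot\psi^2/\psi^2)z=0.$$
It vanishes at both ends and, by Rolle's theorem, at $j-2$ interior points. By Sturm comparison its zeros are at least $\pi/\sqrt{d_j}$ apart, which proves the lower bound.

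## IV. Resonance-free models in $F(R)$ gravity

### A. Finite-gap condition

We call a sequence of orbits *asymptotically stable* if $\int_0^K\gamma_n\,dk\to0$ for every $K$. A single stable orbit is the case of a constant sequence.

**(i) *Finite-gap condition.*** Take an asymptotically stable sequence with $L_n\to L\in(0,\infty)$ and uniformly bounded velocities $\psi_n\to\psi\not\equiv0$ pointwise on $(0,L)$. Then $\psi$ and $q=-\ddot\psi/\psi$ are analytic on $[0,L]$, and there are constants $\sigma,\tau$ with
$$\ddot q+3q^2=4\sigma q+8\tau\psi^2+{\rm const},\qquad\tau\ge0,\qquad0\le q\le2\sigma.\tag{13}$$
At a *hard wall*, meaning an end where $\psi\ne0$, one has $\dot\psi=\dot q=0$.

*Proof.* We pass to subsequences freely.

*Step 1: convergence.* The coefficients of Eq. (7) converge boundedly, so $P_n\to P$ locally uniformly in $\lambda$. Suppose that $h_0$ or $h_1$ is unbounded, and divide
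$$Z_{12}=P_{12}+h_0P_{11}+h_1P_{22}+h_0h_1P_{21}$$
by $\max(|h_0|,|h_1|,|h_0h_1|)$. The limit is $\alpha_0P_{11}+\alpha_1P_{22}+\alpha_2P_{21}$. The $\alpha_i$ do not all vanish, and $\alpha_0,\alpha_1\ge0$ by Eq. (8).

This entire function is nonzero, since either its value $\alpha_0+\alpha_1$ at $\lambda=0$ is positive or it equals $\alpha_2P_{21}$. Then $|\Delta_n|\to\infty$ on an interval of positive $\lambda$, contrary to stability. Thus $h_0$, $h_1$, $T$, and $S$ converge. In the limit, $T_{21}\not\equiv0$ and $|\Delta|\le2$ for $\lambda>0$.

*Step 2: factorization.* Gap 3 stays away from $\lambda=0$, because $\Delta(0)=2$. Each gap with $j\ge3$ either escapes to infinity or shrinks to a point. Otherwise $|\Delta|=2$ on an interval, so $\Delta$ is constant, although it takes both values $\pm2$.

By Eq. (12), the products $\prod_{j\ge3}[1-\lambda/\mu_j(t)]$ therefore converge to an entire function $\Pi(\lambda)$ independent of $t$. Hadamard's theorem, applied before taking the limit, shows that $S/\Pi$ is a polynomial in $\lambda$. Its largest degree over $t$ is some $\nu\le2$, and it is not identically zero because $T_{21}\not\equiv0$.

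Equation (10) holds on $(0,L)$ in the limit, with $q$ understood as a measure. Divide it by $\Pi^2$. The terms of order $\lambda^{2\nu+1}$ show that the leading coefficient of $S/\Pi$ is a nonzero constant, and that
$$T_{12}T_{21}/\Pi^2\ \text{ is a polynomial of degree exactly }2\nu+1.\tag{14}$$
Hence $\Delta$ is not constant, so gap 2 cannot extend to positive $\lambda$ in the limit. The roots of $S/\Pi$ are consequently nonpositive.

Multiplying $S/\Pi$ by a constant and by $\lambda^{2-\nu}$ gives
$$G=\lambda^2+G_1(t)\lambda+\tau\psi^2,\qquad G_1\ge0,\quad\tau\ge0,$$
where we used $S(t,0)\propto\psi^2$. The combination $2G\ddot G-\dot G^2+4(\lambda+q)G^2$ is independent of $t$.

Its $\lambda^4$ coefficient gives $q=2\sigma-2G_1$ for a constant $\sigma$. Thus $q$ is bounded and continuous. It is then smooth, because $G_1$ has two more derivatives than $q$. The $\lambda^3$ coefficient gives Eq. (13). Together with $\ddot\psi=-q\psi$ this is a polynomial differential system, so its bounded solution is analytic up to the ends.

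*Step 3: walls.* Let $\psi(0^+)>0$. By Eq. (7), $\eta=\lim_{t\to0}y_2/\psi$ is independent of $\lambda$, and as $t\to0$,
$$\frac{S}{\psi^2}\to T_{12}-\eta^2T_{21},\qquad\psi^2\frac{d}{dt}\frac{S}{\psi^2}\to-2\eta T_{21}.$$
Both limits equal $\Pi$ times a polynomial of degree at most $\nu$. If $\eta\ne0$, the same is true of $T_{12}$ and $T_{21}$, which contradicts Eq. (14). Hence $\eta=0$ and $d(G/\psi^2)/dt\to0$. The $\lambda^2$ and $\lambda$ coefficients give $\dot\psi=\dot q=0$. ∎

### B. Classification

We normalize wells to the interval $[0,1]$, with $V_n(0)=V_n(1)=1$. Every sequence of them has a subsequence converging on $(0,1)$ to a convex function $V$ with $\inf V=0$.

**(ii) *Rigidity.*** Suppose that $V_n\to V$ has two asymptotically stable sequences of orbits, with limiting energies $0<E_1<E_2\le1$. Up to an affine change of $u$ and a positive factor, $V$ on $\{V<E_2\}$ is then one of
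$$u^2,\qquad\cosh u-1,\qquad e^u+\tfrac12e^{-2u}-\tfrac32,\tag{15}$$
or half of one of the first two with a hard wall at its minimum, or zero between two hard walls. Conversely, the wells (15) have $\gamma\equiv0$ at every amplitude.

*Proof.* Convexity gives $E\le D\le1$, so Eq. (3) bounds $L_n$ above and below. Along a subsequence, the concave velocities converge to the motion with $\psi^2=2(E-V)$ across $\{V<E\}$. Statement (i) applies, and $V$ is analytic there.

At a wall, $V'=V'''=0$, so the wall lies at the minimum. Two walls force $V=0$. In every other case $V$ is nonconstant and has a minimum with $V'=0$.

In terms of $u$, Eq. (13) reads
$$Q+2EV''''=4\sigma V''-16\tau V+{\rm const},\qquad Q\equiv3V''^2-V'V'''-2VV''''.\tag{16}$$
Since this holds for two values of $E$, both $V''''$ and $Q$ lie in $\mathcal V={\rm span}\{1,V,V''\}$. The first inclusion makes $V$ a constant plus an exponential polynomial, whose exponents $\pm r,\pm s$ are the roots of a real biquadratic equation. Terms $e^{ru}$ and $e^{su}$ in $V$ contribute to $Q$ the cross term
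$$-(r-s)^2(2r+s)(r+2s)\,e^{(r+s)u}.$$
There are four cases.

1. *Two distinct nonzero pairs both occur.* The cross term must vanish, or $r+s$ must belong to $\{\pm r,\pm s\}$. For $|s|\ge|r|$, either condition gives $s=-2r$. Only one exponent from each pair can then occur. Reality and the existence of a minimum give the third well in Eq. (15). It admits no wall, because $V'''\ne0$ at its minimum.

2. *Exponentials occur together with powers of $u$.* A term $ue^{ru}$ produces $9r^2e^{2ru}$ in $Q$. A term $e^{ru}$ together with a polynomial of degree $m\ge1$ produces a nonzero multiple of $u^me^{ru}$. In neither case is $Q$ in $\mathcal V$.

3. *Only one pair of exponentials occurs.* Then $V$ is $\cosh u-1$ or $1-\cos u$. For the latter, Eq. (16) gives $2(1-E)=4\sigma+16\tau$. This is impossible, since $2\sigma\ge\max q=1$, $\tau\ge0$, and $E>0$.

4. *$V$ is a polynomial of degree at most four.* For $V=c_4u^4+c_2u^2+c_1u+c_0$ with $c_4\ne0$, Eq. (16) gives $\tau=-18c_4$ and $\sigma=-5c_2$. Thus $c_4<0$, so convexity requires $c_2>0$, which contradicts $\sigma\ge0$. For $V=u^3+c_1u+c_0$, we get $Q=90u^2+{\rm const}\notin\mathcal V$. Only the quadratic well remains.

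For the converse, the quadratic case is trivial. For the other two wells set, respectively,
$$G=\lambda+\tfrac14\psi^2,\qquad G=\lambda^2+\tfrac12(5\tilde E-q)\lambda+\tfrac12\tilde E\psi^2,\tag{17}$$
where $\tilde E=E+3/2$. Substitution shows that
$$\dddot G+4(\lambda+q)\dot G+2\dot qG=0,$$
so $G$ is a quadratic form in $y_1,y_2$. It is periodic, and it is positive for $\lambda>0$ because $q\le4\tilde E$ in the third well. The solutions oscillate, so $(y_1,y_2)$ takes every direction and the form is positive definite. All solutions are therefore bounded. ∎

We call the wells in (ii) *exceptional*. With $s$ proportional to the displacement of $F_R$, the smooth ones correspond to $R\propto s$, $R\propto\sinh s$, and $R\propto e^s-e^{-2s}$. The first is $R^2$ gravity.

### C. Expansion histories

**(iii) *Absence of a peak.*** In every exceptional well, $w$ is nonincreasing in time. Equivalently, $\ln(E/\rho_{\rm r})$ is a convex function of $\ln a$.

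*Proof.* The quadratic well has $w=0$ and the box has $w=1$. A half well has the same $w$ as the full one.

In the two remaining wells, $G\propto S$, since the periodic quadratic form is unique up to a factor when $\Delta^2\ne4$. Equations (9) and (11) then give $\lambda\ddot G/G\to-2V'^4J''/J$ at a turning point as $\lambda\to0$. At that point, $V'^2=E(E+2)$ in the cosh well and $(5\tilde E-q)V'^2=4\tilde E^3-27/2$ in the third well. Equation (17) thus yields, respectively,
$$Y\equiv-\frac{4E^2J''}{J}=\frac{E}{E+2},\qquad Y=\frac{E(E+3/2)}{E^2+9E/2+27/4}.$$
Both have $dY/dE>0$.

By Eq. (4),
$$E\frac{dw}{dE}=\frac{Y(1+w)^2}{4}-w.$$
The right side is positive at small $E$, where $c_s^2\propto E$ and $w\simeq c_s^2/2$. At a zero, its derivative would be $(1+w)^2Y'/4>0$, so it has no first zero. Hence $w$ increases with $E$ and decreases with time. ∎

## V. Constraints on oscillating EDE models

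### A. Generic constraint

Consider an interval $0\le x\equiv\ln(a/a_1)\le X$ on which $H\le H(a_1)$. We call the function $\ln[E(x)/E(0)]$ the *history* of the model.

**(iv) *Uniform instability.*** For every $\delta,X>0$ there is a constant $c(\delta,X)>0$, independent of $F$, with the following property. If the history differs from every exceptional history by at least $\delta$ in the maximum norm, then
$$N_{\max}\ge c(\delta,X)\,\frac{\sqrt\Omega}{\epsilon}\bigg|_{a=a_1}.\tag{18}$$
This applies in particular whenever $E/\rho_{\rm r}$ exceeds both of its end values by a factor $e^{2\delta}$ somewhere in the interval.

*Proof.* Rescale the initial orbit to $D=E=1$. The unit of time is then $\epsilon/(H\sqrt{2\Omega})$, evaluated at $a_1$, so
$$N(k)\ge\frac{\sqrt{2\Omega}}{\epsilon}\int_0^X\gamma(ke^{-x},x)\,dx.$$
Suppose that the supremum of this integral over $k$ tends to zero along a sequence of admissible wells. Integrating over $k$ gives
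$$\int_0^Xdx\int_0^K\gamma_n\,dk\to0\quad\text{for every }K.$$
Along a subsequence, the orbits are therefore asymptotically stable for almost every $x$.

We may also assume that $V_n\to V$. Then $J_n\to J$ uniformly. The histories have slopes in $[-6,-2]$, so they converge uniformly to the strictly decreasing history of $V$.

Apply (ii) at two stable times, the earlier one arbitrarily close to $x=0$. The limiting history is exceptional, which contradicts the separation by $\delta$.

Finally, a function that exceeds both end values by $2\delta$ lies at distance at least $\delta$ from every convex function. The last assertion thus follows from (iii). ∎

The constant does not depend on the scalaron mass, on higher derivatives of $F$, or on any symmetry of the well. Keeping $F_R$ closer to unity therefore makes the instability stronger, and no tuning of $F$ compensates for this.

### B. Explicit bound for symmetric models

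If $F(R)-R$ is even in $R$, the well is symmetric, and we can bound the instantaneous growth rate explicitly.

**(v) *Growth rate at the peak.*** Let the well be symmetric, with $V''\le M^2$ on the orbit. At every local maximum of $E/\rho_{\rm r}$,
$$\sup_k\gamma>\frac{1}{200\,L\,[2+\ln(ML)]}.\tag{19}$$

*Proof.* At the maximum, Eq. (4) gives $w=1/3$ and $c_s^2\le1/3$. Choose units with $L=\pi$. Then $M\ge1$, because $0=d_1\ge1-M^2$. Suppose that Eq. (19) fails, so that
$$\Gamma\equiv L\sup_k\gamma\le\frac{1}{200[2+\ln(\pi M)]}<0.0016.$$
Now $q$ has period $L$, and in this proof $S$, $\Delta$, and the gaps $I_j=[\lambda_j^-,\lambda_j^+]$ refer to that period. We have $d_j\in I_j$. Denote the edges of $I_1$ by $0$ and $-b$, and the bottom of the spectrum by $-b_0$.

*Step 1: the higher gaps are narrow.* For $j\ge2$, the zeros of $\Delta$ adjacent to $I_j$ are at most $d_{j+1}-d_{j-1}\le6j-3$ apart. Summing over the zeros $\zeta$ of $\Delta$, we find on $I_j$ that
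$$\partial_\lambda^2\ln|\Delta|=-\sum_\zeta(\lambda-\zeta)^{-2}\le-\frac{8}{(6j-3)^2}.$$
The function $\ln|\Delta/2|$ vanishes at the edges and is at most $\ln\cosh\Gamma\le\Gamma^2/2$. Combining this with the min-max principle gives
$$|I_j|\le\min\{(6j-3)\Gamma/\sqrt2,\ M^2\}.$$
If $b<0$, the same argument, using the zero between $I_1$ and $d_2\le4$, gives $|b|\le8\Gamma$. The distance from $I_1$ to $I_j$ is thus at least $0.97(j-1)^2$.

Hadamard factorization gives
$$\frac{4S^2}{4-\Delta^2}=\frac{(\lambda-\mu_1)^2e^{2\xi}}{\lambda(\lambda+b)(\lambda+b_0)},\qquad e^{2\xi}=\prod_{j\ge2}\frac{(\mu_j-\lambda)^2}{(\lambda_j^--\lambda)(\lambda_j^+-\lambda)}.\tag{20}$$
Split the product at $j-1=\lceil100M^2\rceil$. For $\lambda\in I_1$ we obtain
$$|\xi|\le\sum_{j\ge2}\frac{|I_j|}{1.94(j-1)^2}\le\frac{6\sqrt2\,\Gamma\,[\ln(\pi M)+2.08]+0.01}{1.94}<0.03.$$

*Step 2: the velocity is nearly elliptic.* Let $b\ne0$, and put $\mu_1=-b\sin^2\theta$ and $p=b/b_0<1$. Equation (10) at $\lambda=\mu_1$ is Dubrovin's equation [15], in which $\theta$ advances by $\pi$ over $[0,L]$. Together with $S(t,0)\propto\psi^2$, it gives
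$$\dot\theta=\sqrt{b_0(1-p\sin^2\theta)}\;e^{-\xi(t,\mu_1)},\qquad\psi^2\propto e^{\xi(t,0)}\sin^2\theta.\tag{21}$$
These formulas also hold for $b=p=0$. In that case $G=e^{\xi(t,0)}/\sqrt{b_0}$ solves $2G\ddot G-\dot G^2+4qG^2=4$, so $\psi\propto\sqrt G\,\sin\int_0^t dt'/G$.

The left side of Eq. (20) is the same for the periods $L$ and $2L$. For $b\ne0$, multiply it by $\lambda$, let $\lambda\to0$, and use Eq. (11):
$$p\,e^{2\xi}\sin^4\theta=-\psi^4J''/J.$$
If $p>0$, the right side is at most $4c_s^2/(1+w)^2\le3/4$. In all cases, then, $p\le\frac34e^{0.06}<0.8$.

*Step 3: contradiction.* With the weight $d\theta/\sqrt{1-p\sin^2\theta}$, the ratio of the averages of $\sin^2\theta$ and $\cos^2\theta$ increases with $p$. At $p=0.8$, the complete elliptic integrals are $\mathbf K=2.2572$ and $\mathbf E=1.1785$. Equation (21) therefore gives
$$\frac{\langle\sin^2\theta\rangle}{\langle\cos^2\theta\rangle}\le e^{0.06}\,\frac{\mathbf K-\mathbf E}{\mathbf E-0.2\,\mathbf K}<1.58.$$
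On the other hand, $w=1/3$ means $\langle\psi^2\rangle=\frac23\max\psi^2$. Hence $\langle\sin^2\theta\rangle\ge\frac23e^{-0.06}$, and the same ratio exceeds $1.68$. ∎

For $\Omega=0.1$ and $|F_R-1|\le10^{-15}$ on the orbit, Eq. (5) gives $HL<6.4\times10^{-15}$. At MRE, $H\simeq2\times10^{-28}$ eV, so $\ln(ML)<95$ even for $M=M_{\rm Pl}$. Equation (19) then implies
$$\sup_k\gamma>8\times10^{9}\,H.$$

### C. Large excursions and the chameleon wall

It remains to consider $\beta$ not small. Then $\epsilon=2\beta E/\rho_{\rm m}$ is far above $10^{-15}$, and the local bound (2) fixes the shape of one side of the well.

Take $\rho_{\rm gal}\ll\rho_{\rm m}\ll\rho_{\rm atm}$. Below the galactic curvature, the force toward larger $F_R$ is at least $(1-\rho_{\rm gal}/\rho_{\rm m})g\simeq g$. Beyond the atmospheric curvature, $F_R$ can advance by at most $2E/(\rho_{\rm atm}-\rho_{\rm m})$, which is below $10^{-15}$ from MRE onward. The matter force therefore presses the field against a wall of relative thickness at most $3\times10^{-15}/\epsilon$.

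**(vi) *Bouncing orbits.*** For every $\beta_0>0$ there are constants $c,K,\vartheta>0$, independent of the well, with the following property. Suppose that at distance $\vartheta D$ from a turning point, the force toward that point is at least $\beta_0E/D$. Then
$$\int_0^{K/L}\gamma\,dk\ge\frac{c}{L^2}.\tag{22}$$

*Proof.* Otherwise, set $D=E=1$ and take counterexamples with $c,\vartheta\to0$ and $K\to\infty$. They form an asymptotically stable sequence. A subsequence converges to an orbit with a hard wall at which $\psi=\sqrt2$ and $|\dot\psi|\ge\beta_0$. This contradicts (i). ∎

This resonance persists after an EDE peak. Up to the bounded factors in Eq. (3), conservation of $a^3J$ gives
$$\beta\propto(a^4E)^{-3/2},\qquad L/a\propto(a^4E)^{-1}.$$
If $a^4E$ is nonincreasing, $\beta$ stays bounded below. Since also $\beta\lesssim1$, the conformal period stays in a fixed range. Equation (22) then concerns a fixed interval of comoving wavenumbers. Integrating it over time shows that $N_{\max}$ grows at least in proportion to the number of rapid bounces, for as long as the wall remains thin.

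As an example, consider a constant force and an ideal wall at $t=0$, so that $\psi=g(L-t)$. Here $y_1\propto\cos kt-\sin(kt)/(kL)$ and $y_2\propto\sin kt$, which gives
$$\frac{\Delta}{2}=\frac{\sin2kL}{kL}-\cos2kL.$$
The mode $kL=1$ grows by ${\rm arccosh}(1.325)\simeq0.79$ e-folds per bounce.

## VI. Conclusion

Reference [3] excluded potential-driven EDE in $F(R)$ gravity at the background level. We have constrained the remaining, oscillating part of the scalaron energy through its perturbations.

For small excursions of $F_R$, only the exceptional wells avoid resonance, and they cannot produce a peak of $E/\rho_{\rm r}$. Every model that does produce one obeys the uniform bound (18), and symmetric models obey the explicit bound (19). For large excursions, local tests create a wall, and the matter force makes bouncing against it resonant.

The result has three limitations.

1. The constants in Eqs. (18) and (22) come from compactness arguments and are not computed. The numerical bound covers only the instantaneous rate in symmetric wells.
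2. The analysis requires $HL\ll1$. For $\epsilon\gtrsim0.1$ this can fail at MRE, and Eq. (22) then applies only after the EDE has diluted.
3. Linear theory shows that the homogeneous solution breaks down, but it does not determine what replaces it.

A fragmented scalaron might still affect the sound horizon. Deciding this requires the nonlinear, inhomogeneous dynamics, because the homogeneous solution does not give a reliable expansion history for such models.
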